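\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{font=\upshape}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\fm}{\mathfrak{m}}
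\newcommand{\fn}{\mathfrak{n}}
\newcommand{\qc}{\operatorname{qc}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[Compact generation and optimal approximation]{Compact generation and optimal approximation\\ for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that approximation by compact complexes holds on a quasi-compact and quasi-separated algebraic stack exactly when its derived category is compactly generated, and that one compact complex with full support suffices. No condition on the diagonal, the stabilizers or the characteristic is needed. We also compute the best possible constant in the approximation. For stacks of finite presentation over a field or over the integers, even approximation by perfect complexes is equivalent to compact generation. These results extend theorems of Lipman--Neeman and of Hall--Lamarche--Lank--Peng.
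\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasi-compact and quasi-separated scheme. Lipman and Neeman proved that every pseudocoherent complex on $X$ receives maps from perfect complexes whose cones lie in arbitrarily low degrees \cite[Theorem 4.1]{LN07}. Hall, Lamarche, Lank and Peng extended this, with supports and with compact complexes, to three classes of algebraic stacks \cite[Theorems 1 and 2]{HLLP25}: those with quasi-finite and separated diagonal, Deligne--Mumford stacks of characteristic $0$, and those with a good moduli space, affine stabilizers and separated diagonal. Our first theorem replaces these hypotheses with a necessary and sufficient condition.

\begin{introthm}\label{thm:main}
The following are equivalent for a quasi-compact and quasi-separated algebraic stack $\X$.
\begin{enumerate}
\item Approximation by compact complexes holds for $\X$.
\item $D_{\qc}(\X)$ is compactly generated.
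\item Some compact complex on $\X$ has support $|\X|$.
\item For every closed $T\subseteq|\X|$ with quasi-compact complement, every object of $D^{\le0}_{\qc,T}(\X)$ is a filtered colimit of compact complexes that lie in $D^{\le0}_{\qc,T}(\X)$.
\end{enumerate}
\end{introthm}

Condition (1) is recalled in Definition \ref{def:approx}. If $\X$ is concentrated, then $\cO_\X$ is compact and (3) holds. So approximation holds for all quasi-compact and quasi-separated $\mathbf{Q}$-stacks with affine stabilizers, and for all quasi-compact and quasi-separated stacks with finite linearly reductive stabilizers \cite[Theorem C]{HR15}. It also follows that the approximation hypothesis in the bound on Rouquier dimension in \cite[Corollary 6.4]{HLLP25} is automatic. For algebraic spaces, statements of the form (4) appear in \cite[\S9.6.1]{SAG} and \cite{HLP25}.

The definition of approximation involves an unspecified integer $r$ depending on the support. Our second theorem determines it. Let $T\subseteq|\X|$ be closed with quasi-compact complement $j\colon\U\to\X$. Write $c(T)$ for the least $c\ge0$ such that $\mathbb{R}^ij_*$ vanishes on quasi-coherent sheaves for $i>c$. In particular, $c(|\X|)=0$.

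\begin{introthm}\label{thm:optimal}
Let $\X$ satisfy the conditions of Theorem \ref{thm:main}, and let $T\subseteq|\X|$ be a nonempty closed subset with quasi-compact complement. If $E$ is $m$-pseudocoherent and $H^i(E)$ is supported on $T$ for $i\ge m-c(T)$, then there is an $m$-isomorphism $P\to E$ with $P$ compact and supported on $T$. Moreover, an integer $r$ works for $T$ in Definition \ref{def:approx} if and only if $r\ge c(T)$.
\end{introthm}

On a stack there are often many more perfect complexes than compact ones. One might therefore hope that the theorem of Lipman and Neeman, as originally stated, holds more widely than Theorem \ref{thm:main} suggests. For stacks of finite presentation over a field or over $\ZZ$ it does not.

\begin{introthm}\label{thm:perfect}
Let $\X$ be an algebraic stack of finite presentation over a field or over $\ZZ$. Then $D_{\qc}(\X)$ is compactly generated if and only if, for every pseudocoherent $E$ and every $m$, there is an $m$-isomorphism $P\to E$ with $P$ perfect.
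\end{introthm}

As a consequence, approximation by perfect complexes fails on a smooth Deligne--Mumford stack over $\mathbf{F}_p$ (Example \ref{ex:failure}). So the restriction on the characteristic in \cite[Theorem 1(2)]{HLLP25} cannot be dropped.

The proofs in \cite{HLLP25} descend approximation from a quasi-finite flat cover with the resolution property. We do not assume such a cover. Instead we construct perfect complexes near one point at a time, by pushing forward truncated Koszul complexes from auxiliary quotient stacks. In characteristic $0$ this requires enlarging the stabilizer. That step is inspired by the way Lowen and Van den Bergh lift Koszul complexes using nilpotent Lie algebras \cite{LVdB13}. In characteristic $p$ we follow the deformation-theoretic strategy of \cite{AHR20}. We then extend these complexes across closed subsets as cones of ``Fredholm operators''. This is a variant of Thomason's trick of extending $Q\oplus Q[1]$. It was suggested by Efimov's use of compact morphisms, and by his theorem that a dualizable extension of compactly generated categories is compactly generated \cite{Efi24}.

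The plan is as follows. Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:approx}, we reduce approximation to a generation property and find the optimal constant. In \S\ref{sec:efface}, we isolate the weak finiteness condition from which everything is deduced. The local construction occupies \S\ref{sec:local}, and Theorems \ref{thm:main} and \ref{thm:optimal} are proved in \S\ref{sec:devissage}. Theorem \ref{thm:perfect} is proved in \S\ref{sec:perfect}. An appendix contains two limit arguments.

\begin{remark}
Our proof of Theorem \ref{thm:perfect} uses a countability argument, and we do not prove it for arbitrary quasi-compact and quasi-separated stacks. We also do not translate condition (3) of Theorem \ref{thm:main} into a geometric criterion.
\end{remark}

\subsection{Conventions}
Our terminology is that of \cite{Stacks,HR17}. All algebraic stacks below are quasi-compact and quasi-separated.
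\begin{itemize}
\item We regard $D_{\qc}(\X)$ as a stable $\infty$-category and form colimits there. On complexes, $g^*$, $g_*$ and $\otimes$ are derived. Objects of $D^{\le0}_{\qc}(\X)$ are called \textbf{connective}.
\item An \textbf{$m$-isomorphism} is a morphism whose cone lies in $D^{<m}_{\qc}(\X)$.
\item Closed subsets $T\subseteq|\X|$ always have quasi-compact complement $j\colon\U\to\X$. We write $D_{\qc,T}(\X)$ for the kernel of $j^*$, and $\Gamma_TM$ for the fiber of $M\to j_*j^*M$.
\item $\cP_T$ is the category of connective compact complexes on $\X$ supported on $T$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Derived categories}
We will use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:compact} Compact complexes are perfect. A perfect complex $P$ is compact if and only if there is a $d$ with $\Ext^i(P,M)=0$ for all $i>d$ and all quasi-coherent sheaves $M$. In that case $\Hom(P,-)$ vanishes on $D_{\qc}^{\le-N}$ for some $N$ \cite[Lemmas 4.4 and 4.5]{HR17}.
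\item\label{F:conc} If $g$ is concentrated, then $g_*$ preserves colimits and satisfies the projection formula. If its cohomological dimension is $d$, then $g_*$ sends $D^{\le a}_{\qc}$ into $D^{\le a+d}_{\qc}$ \cite[Theorem 2.6 and Corollary 4.12]{HR17}. Representable morphisms are concentrated, and so are morphisms with concentrated source \cite[\S2.3]{HLLP25}.
\item\label{F:colim} If $E$ is pseudocoherent, then $\Hom(E,-)$ commutes with filtered colimits of uniformly bounded below complexes (see \cite[Lemma 1.2]{HR17}).
\item\label{F:complete} $D_{\qc}(\X)$ is left-complete \cite[Theorem B.1]{HNR19}.
\item\label{F:verdier} If $\V$ is open in a Noetherian stack $\Y$, then $D^b_{\coh}(\Y)\to D^b_{\coh}(\V)$ is a Verdier localization \cite[Proposition B.1]{HLLP25}.
\end{enumerate}

\begin{lemma}\label{lem:pd}
Let $E$ be pseudocoherent. Suppose there is a $d$ with $\Ext^i(E,M)=0$ for all $i>d$ and all quasi-coherent sheaves $M$. Then $E$ is compact.
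\end{lemma}
\begin{proof}
Let $p$ be a smooth cover by an affine scheme, of cohomological dimension $d'$. For every module $M$ and $i>d+d'$, we have $\Ext^i(p^*E,M)=\Ext^i(E,p_*M)=0$. Thus $p^*E$ is pseudocoherent of finite projective dimension, and so is perfect. Now use \ref{F:compact}.
\end{proof}

\subsection{Stabilizers}
Let $G$ be a group scheme of finite type over an algebraically closed field. By Chevalley's theorem, its largest smooth connected affine subgroup $G_{\mathrm{aff}}$ has proper quotient. A smooth connected affine group is a torus if and only if it contains no $\Ga$. If a torus $H\subseteq G$ has proper quotient, then $G_{\mathrm{aff}}/H$ is affine and proper, so $H=G_{\mathrm{aff}}$. Hence $G$ contains no $\Ga$ if and only if it contains a torus with proper quotient.

\begin{definition}
A point of an algebraic stack is \textbf{admissible} if it has characteristic $0$, or if its geometric stabilizer contains no $\Ga$.
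\end{definition}

\section{Approximation and connective generation}\label{sec:approx}

This section deduces approximation, with the best constant, from a property of the standard t-structure. The first definition is \cite[Definition 3.1]{HLLP25}.

\begin{definition}\label{def:approx}
An integer $r$ \textbf{works for} a closed subset $T\subseteq|\X|$ if the following holds for all $m$. Whenever $E$ is $(m-r)$-pseudocoherent and $H^i(E)$ is supported on $T$ for $i\ge m-r$, there is an $m$-isomorphism $P\to E$ with $P$ compact and supported on $T$. \textbf{Approximation by compact complexes holds for} $\X$ if some $r$ works for each $T$.
\end{definition}

\begin{definition}
A closed subset $T\subseteq|\X|$ is \textbf{good} if every $M\in D_{\qc,T}(\X)$ with $\Hom(\cP_T,M)=0$ lies in $D^{>0}_{\qc}(\X)$.
\end{definition}

\begin{lemma}\label{lem:ind}
Let $T$ be good. Then every object of $D_{\qc,T}(\X)$ is a filtered colimit of compact complexes supported on $T$. Every connective object $E$ of $D_{\qc,T}(\X)$ is a filtered colimit of objects of $\cP_T$.
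\end{lemma}
\begin{proof}
An object of $D_{\qc,T}(\X)$ that is right orthogonal to all shifts of $\cP_T$ vanishes. So $\cP_T$ compactly generates this category, which gives the first claim.

The category $\cP_T$ is closed under finite colimits and extensions. Hence the category of maps $P_\beta\to E$ with $P_\beta\in\cP_T$ is filtered. Let $E'=\colim P_\beta$ and $P\in\cP_T$. Clearly $\Hom(P,E')\to\Hom(P,E)$ is surjective. If $P[-1]\to P_\beta\to E$ is zero, then $P_\beta\to E$ extends to the cone of $P[-1]\to P_\beta$, which lies in $\cP_T$. So $\Hom(P,E'[1])\to\Hom(P,E[1])$ is injective. Thus the cone of $E'\to E$ is connective and right orthogonal to $\cP_T$. It is therefore zero.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $T$ be good. Suppose that $E$ is $m$-pseudocoherent and that $H^i(E)$ is supported on $T$ for $i\ge m-c(T)$. Then there is an $m$-isomorphism $P\to E$ with $P$ compact and supported on $T$.
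\end{proposition}
\begin{proof}
By \ref{F:conc}, $j_*j^*E\in D^{<m}_{\qc}$. Choose $t$ with $E\in D^{\le t}_{\qc}$ and argue by induction on $t$. If $t<m$, take $P=0$.

Let $t\ge m$. Then $H^t(E)$ is of finite type, $\Gamma_TE$ lies in $D^{\le t}_{\qc}$, and $H^t(\Gamma_TE)\to H^t(E)$ is surjective. Lemma \ref{lem:ind} gives $P'\in\cP_T[-t]$ and a map $P'\to E$ that is surjective on $H^t$. Its cone $E'$ is $m$-pseudocoherent, lies in $D^{\le t-1}_{\qc}$, and satisfies $j^*E'\cong j^*E$. Let $P''\to E'$ be an approximation, and let $P$ be the fiber of $P''\to E'\to P'[1]$. The induced map $P\to E$ has the same cone as $P''\to E'$.
\end{proof}

\begin{proposition}\label{prop:sharp}
If $T\neq\emptyset$ and both $T$ and $|\X|$ are good, then no $r<c(T)$ works for $T$.
\end{proposition}
\begin{proof}
Put $c=c(T)$. It suffices to treat $r=c-1$, and we take $m=0$. If $c=0$, let $E$ be an infinite direct sum of copies of a nonzero quasi-coherent sheaf supported on $T$. It is $1$-pseudocoherent but not of finite type, so it has no approximation.

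Let $c\ge1$. There is a quasi-coherent sheaf $N$ on $\X$ with $H^c(j_*j^*N)\neq0$. By Lemma \ref{lem:ind} and \ref{F:conc}, we may replace $N$ by an object of $\cP_{|\X|}$ with the same property. Then $\Gamma_TN[c+1]$ is connective, and its $H^0$ is $H^c(j_*j^*N)$. So there are $P\in\cP_T$ and $\phi\colon P\to\Gamma_TN[c+1]$ with $H^0(\phi)\ne0$.

Let $E$ be the fiber of $P\to N[c+1]$. It is perfect, $H^i(E)$ is supported on $T$ for $i\ge1-c$, and $H^0(E)\to H^0(P)$ is surjective. Suppose that $P'\to E$ is a $0$-isomorphism with $P'$ supported on $T$. The composite $P'\to P\to N[c+1]$ is zero, so by adjunction $P'\to P\to\Gamma_TN[c+1]$ is zero. As $H^0(P')\to H^0(P)$ is surjective, this contradicts $H^0(\phi)\neq0$.
\end{proof}

\section{Algebraic stacks with a uniform effacement}\label{sec:efface}

We now introduce the common hypothesis behind Theorems \ref{thm:main} and \ref{thm:perfect}.

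\begin{definition}
A \textbf{perfect cover} of $\X$ is a map $f\colon P\to\cO_\X$ with $P$ perfect and $H^0(f)$ surjective. It is a \textbf{uniform effacement} if there is an $N$ such that $c\circ f=0$ for every $c\colon\cO_\X\to M$ with $M\in D_{\qc}^{\le-N}(\X)$.
\end{definition}

A perfect cover splits on affine charts, so its pullbacks are perfect covers. Given $f\colon P\to\cO_\X$, we write $\gamma\colon\cO_\X\to C$ for its cone. For $n\ge1$, we write $f_n\colon P_n\to\cO_\X$ for the fiber of $\gamma^{\otimes n}$. If $f$ is a perfect cover, then $H^0(\gamma)=0$, so $\gamma$ factors through $\tau^{\le-1}C$. It follows that
\begin{equation}\label{eq:gamma}
\gamma^{\otimes n}\text{ factors through }\tau^{\le-n}(C^{\otimes n}).
\end{equation}
In particular, $f_n$ is again a perfect cover.

\begin{lemma}\label{lem:exists}
If some compact complex $K$ has support $|\X|$, then $\X$ has a uniform effacement.
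\end{lemma}
\begin{proof}
Let $f\colon K\otimes K^\vee\to\cO_\X$ be the evaluation. Then $\gamma$ vanishes at every field-valued point. By tensor nilpotence \cite[Theorem 3.6]{Tho97}, some $\gamma^{\otimes n}$ vanishes on a smooth affine cover. So $f_n$ is a perfect cover. The complex $P_n$ is an iterated extension of the $K\otimes K^\vee\otimes C^{\otimes i}$ with $0\le i<n$, and so is compact. Now use \ref{F:compact}.
\end{proof}

\begin{lemma}\label{lem:efface}
Let $f\colon P\to\cO_\X$ be a uniform effacement.
\begin{enumerate}
\item For every perfect $Q$, there is an $N_Q$ such that each map $Q\to M$ with $M\in D^{\le-N_Q}_{\qc}$ vanishes after composition with $f\otimes Q$.
\item Each $f_n$ is a uniform effacement.
\item If $g\colon\X'\to\X$ is concentrated, then $g^*f$ is a uniform effacement.
\item If $u\colon\cO_\X\to E=\colim E_\beta$ is a map to a filtered colimit, then $u\circ f$ factors through some $E_\beta$.
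\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the definition to $\cO_\X\to Q^\vee\otimes M$. A map as in (1) factors through $\gamma\otimes Q$. Use this successively for $Q=\cO_\X,C,\dots,C^{\otimes(n-1)}$. For $N'$ large, every map $\cO_\X\to M$ with $M\in D^{\le -N'}_{\qc}$ then factors through $\gamma^{\otimes n}$. This is (2). Claim (3) follows from adjunction and \ref{F:conc}.

For (4), let $E'_\beta$ be the cone of $E_\beta\to E$, so that $\colim E'_\beta=0$. By \ref{F:colim}, the map $\cO_\X\to\tau^{>-N}E'_\beta$ induced by $u$ is zero for some $\beta$. Then $\cO_\X\to E'_\beta$ factors through $\tau^{\le-N}E'_\beta$, so its composite with $f$ is zero.
\end{proof}

The next argument is close to the proof that $B\Ga$ has no nonzero compact objects in positive characteristic \cite[Proposition 3.1]{HNR19}.

\begin{lemma}\label{lem:Ga}
If $\X$ has a uniform effacement, then all of its points are admissible.
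\end{lemma}
\begin{proof}
Otherwise there is a representable morphism $B\Ga\to\X$, with $\Ga$ taken over a field $k$ of characteristic $p>0$. By Lemma \ref{lem:efface}(3), $B\Ga$ has a uniform effacement $f\colon P\to k$.

Representations of $\Ga$ are the modules over $k[u_0,u_1,\dots]/(u_0^p,u_1^p,\dots)$ in which each element is killed by almost all $u_i$. Represent $f$ by a map from a bounded complex of finite-dimensional representations. Some $u_i$ acts as zero on this complex. Put $R=k[u_i]/(u_i^p)$. Inflation from $R$ and restriction to $R$ are exact, and their composite is the identity on $R$-modules. The restriction of $f$ is a split epimorphism in $D(R)$. So if $c$ is the inflation of a nonzero class in $\Ext^n_R(k,k)$, then $c\circ f\ne0$. Such classes exist for all $n\geq 0$, which is a contradiction.
\end{proof}

\section{Perfect complexes near a point}\label{sec:local}

Let $\Y$ be of finite presentation over $\ZZ$, let $y\in|\Y|$, and let $\cZ$ be the reduced closure of $y$. By generic flatness of the inertia, a dense open of $\cZ$ is a gerbe over an integral affine scheme $S$ (see \cite[Appendix B]{Ryd11}). \emph{In this section we assume that $\cZ$ itself is such a gerbe.}

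Let $\kappa$ be the function field of $S$. The residual gerbe of $y$ is $\cG=\cZ\times_S\Spec\kappa$. The morphism $e\colon\cG\to\Y$ is affine, and coherent sheaves on $\cG$ are locally free. For $0\ne a\in\cO(S)$, let $j_a\colon\V_a\to\Y$ be the complement of the zero locus of $a$ in $\cZ$. These opens are cofinal among those that contain $y$ and $\Y\setminus\cZ$. For $E\in D_{\qc,|\cZ|}(\Y)$, put
\[
\ell E=\colim_a j_{a*}j_a^*E.
\]
The same formula makes sense if $E$ is only defined on some $\V_a$. We call a complex \textbf{finite at $y$} if it is isomorphic to $\ell E$ for some $E\in D^b_{\coh}(\Y)$ supported on $\cZ$.

\begin{lemma}\label{lem:finite}
The complexes that are finite at $y$ form a triangulated subcategory containing $e_*D^b_{\coh}(\cG)$. If $\ell E$ is as above and has finite Tor-amplitude, then $E$ is perfect on some $\V_a$.
\end{lemma}
\begin{proof}
A coherent sheaf $F$ on $\cG$ extends to a coherent sheaf $E$ on $\cZ$, and then $e_*F=\ell E$. By \ref{F:colim},
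\[
\Hom(\ell E,\ell E')=\Hom(E,\ell E')=\colim_a\Hom(j_a^*E,j_a^*E').
\]
So cones may be computed on some $\V_a$ and then extended by \ref{F:verdier}.

If $\ell E$ has finite Tor-amplitude, then $e_*e^*E=\ell E\otimes e_*\cO_\cG$ is bounded. Thus $E$ has bounded derived fibers at the points over $y$ of a smooth chart, and so is perfect at those points. The locus where a bounded coherent complex is perfect is open.
\end{proof}

\subsection{Local models}

\begin{theorem}\label{thm:model}
Suppose that $y$ is admissible. There are a concentrated Noetherian stack $\cT$, a morphism $g\colon\cT\to\Y$ with image $\{y\}$, and a nonzero $L\in D^b_{\coh}(\cT)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is an affine smooth cover $\pi\colon\Spec B\to\cT$ such that $\pi_*\cO$ is a filtered colimit of vector bundles.
\item $g_*$ sends $D^b_{\coh}(\cT)$ to complexes that are finite at $y$.
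\item There is an $s$ such that $L\otimes g^*F\in D^{[-s,0]}_{\qc}(\cT)$ for all quasi-coherent sheaves $F$ on $\Y$.
\end{enumerate}
\end{theorem}

The proof uses a filtration due to Serre \cite[Chapter IV]{Ser00}. Let $(A,\fm)$ be a complete Noetherian local ring, and put $A_n=A/\fm^n$. Let $K$ be the Koszul complex on minimal generators $x_1,\dots,x_s$ of $\fm$, filtered by $F^nK_i=\fm^{n-i}K_i$. The associated graded complex is the Koszul complex of $\operatorname{gr}A$, whose homology has finite length. So there is a $w\ge2$ such that $\operatorname{gr}^nK$ is acyclic for $n\ge w$. By completeness, $F^wK$ is acyclic. Hence
\begin{equation}\label{eq:koszul}
K\simeq K/F^wK,\quad\text{a bounded complex of finite $A_w$-modules.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We will construct a flat morphism $\Spec A\to\Y$, with $A$ as above, and a factorization
\[
\Spec A_w\xrightarrow{\pi}\cT=[\Spec A_w/H]\xrightarrow{g}\Y
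\]
of its restriction. The complex $L$ will satisfy $\pi^*L\simeq K$ in $D(A)$. Then $L\neq0$. Moreover, $\pi^*(L\otimes g^*F)\simeq K\otimes_AF|_{\Spec A}$ in $D(A)$, so (c) will follow from flatness.

Fix a smooth affine cover $U_0\to\Y$. Choose a finite extension $k/\kappa$ and a $\kappa$-morphism $\xi\colon\Spec k\to\cG$ that lifts to $U_0$. Let $G$ be its stabilizer, so that $\cG\otimes_\kappa k=BG$.

\smallskip
\emph{Characteristic $0$: the ring $A$.} Put $\Y_k=\Y\otimes_\ZZ k$, which is flat over $\Y$. The stack $BG$ is the fiber of $\cZ\otimes_\ZZ k$ over a rational point of $S\otimes_\ZZ k$. So it is closed in $\Y_k$, say with ideal $\mathcal I$. The scheme $U=U_0\otimes_\ZZ k$ has a rational point $u$ over $BG$, and $U\times_{\Y_k}BG$ is smooth over $k$.

Choose functions $b_1,\dots,b_d$ on $U$ that restrict to a regular system of parameters of $U\times_{\Y_k}BG$ at $u$. By the fiberwise criterion, $U\to\Y_k\times\mathbf A^d$ is smooth at $u$. So the zero scheme of the $b_i$ is smooth over $\Y_k$ at $u$. Let $A$ be its completed local ring at $u$. Then $\Spec A\to\Y$ is flat and $\mathcal IA=\fm$. Take $w$ as in \eqref{eq:koszul}. The morphism
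\[
\rho\colon U_w=\Spec A_w\to\Y_w=V(\mathcal I^w)
\]
is a smooth cover.

\smallskip
\emph{Characteristic $0$: the group $H$.} The algebraic space $J=U_w\times_{\Y_w}U_w$ is smooth over $U_w$ via the first projection. It is a nilpotent thickening of $G$, so it is a scheme. Let $\Sigma$ be its Weil restriction along $U_w\to\Spec k$ \cite[\S7.6]{BLR90}. Since $A_w$ is local with residue field $k$, the functor $\Sigma$ is covered by the Weil restrictions of the affine opens of $J$. So $\Sigma$ is a $k$-scheme of finite type and the reduction map $\Sigma\to G$ is affine. This map is surjective because $J$ is smooth over $U_w$.

For a $k$-algebra $R$, a point of $\Sigma(R)$ is an $R$-endomorphism $\sigma$ of $U_w\otimes_kR$ together with a $2$-isomorphism $\rho_R\circ\sigma\cong\rho_R$. Since $\fm=\mathcal IA$, the image of $\fm$ under $\sigma^*$ generates the ideal $\fm(A_w\otimes R)$. Thus $\sigma^*$ is surjective on $\fm/\fm^2\otimes R$. It is then surjective on the finite free module $A_w\otimes R$, so $\sigma$ is an automorphism. Hence $\Sigma$ is a group under composition and $\Sigma\to G$ is a homomorphism. The group $\Sigma$ acts on $U_w$, and the $2$-isomorphisms descend $\rho$ to $[U_w/\Sigma]\to\Y_w$.

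Let $k[t]=k[t_1,\dots,t_s]$ and $\fn=(t_1,\dots,t_s)$, and map $k[t]$ to $A$ by $t_i\mapsto x_i$. Let $\Sigma'$ be the group of pairs consisting of a point of $\Sigma$ and a compatible automorphism of the augmented algebra $k[t]/\fn^w$. It is affine over $\Sigma$. Over any field extension, an automorphism of $A_w$ lifts to an endomorphism of $k[t]/\fn^w$. The lift is invertible because $\fn/\fn^2=\fm/\fm^2$. So $\Sigma'\to G$ is surjective, with affine kernel $N$.

Let $H$ be the largest connected affine subgroup of $\Sigma'$, so that $\Sigma'/H$ is proper. Put $\cT=[U_w/H]$. It is concentrated \cite[Theorem C]{HR15}. Property (a) holds because $\cO(H)$ is a union of finite-dimensional representations. The reduction of $\cT$ is $BH$, and it maps to $\cG$ through
\[
BH\to B\Sigma'\to BG\to\cG.
\]
The outer morphisms are proper and representable. The higher direct images along the middle one are the functors $H^i(N,-)$. As $N$ is affine and $k$ has characteristic $0$, these preserve finite dimensionality and vanish for $i>\dim N$. So all three pushforwards preserve $D^b_{\coh}$. Coherent sheaves on $BH$ generate $D^b_{\coh}(\cT)$ under shifts and cones, so (b) follows from Lemma \ref{lem:finite}.

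\smallskip
\emph{Characteristic $0$: the complex $L$.} The group $H$ need not act on the Koszul complex, so we use the normalized bar complex instead. It has terms $\mathrm{Bar}_i=A\otimes_k\fn^{\otimes i}$ and differential
\[
a[q_1|\cdots|q_i]\mapsto aq_1[q_2|\cdots|q_i]+\sum_{h=1}^{i-1}(-1)^ha[q_1|\cdots|q_hq_{h+1}|\cdots|q_i].
\]
Give it the tensor product of the $\fm$-adic and $\fn$-adic filtrations. Antisymmetrization is a filtered $A$-linear chain map $K\to\mathrm{Bar}$. On associated graded complexes, it is the usual quasi-isomorphism between the Koszul and bar complexes that compute $\operatorname{Tor}^{k[t]}(\operatorname{gr}A,k)$. Therefore
\[
K\simeq K/F^wK\simeq\mathrm{Bar}/F^w\mathrm{Bar}.
\]
The $i$th term of the last complex is a quotient of $A_w\otimes(\fn/\fn^w)^{\otimes i}$ and vanishes for $i\ge w$. This complex is functorial in the map of augmented algebras $k[t]/\fn^w\to A_w$, also after extension of scalars. So it is $\Sigma'$-equivariant, and it defines $L\in D^b_{\coh}(\cT)$.

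\smallskip
\emph{Characteristic $p$.} After enlarging $k$, there is a split torus $H$ over $\ZZ$ and an embedding $H_k\subseteq G$ with proper quotient. The morphism $\cT_1=BH_k\to\cG$ is representable, proper and flat. Both stacks are regular, so it is a local complete intersection. Its cotangent complex $\mathbb L$ is therefore perfect of amplitude $[-1,0]$. Since $\cT_1$ has cohomological dimension $0$, every coherent sheaf $F$ on $\cT_1$ satisfies
\[
\Ext^2(\mathbb L,F)=0\qquad\text{and}\qquad H^2(\cT_1,F)=0.
\]

Now let $\mathcal I$ be the ideal of $\cZ$. Put $\cZ_n=V(\mathcal I^n)$ and $\cG_n=\varprojlim_a(\cZ_n\cap\V_a)$. The stack $\cG_n$ is a Noetherian thickening of $\cG$, and it is flat over $\cZ_n$. The obstruction to extending a flat representable morphism over a square-zero thickening lies in $\Ext^2$ from its cotangent complex to the pullback of the ideal \cite[Theorem 1.4]{Ols06}. So the first vanishing gives compatible flat deformations $\cT_n\to\cG_n$ of $\cT_1\to\cG$.

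By the second vanishing, line bundles lift from $\cT_n$ to $\cT_{n+1}$. Hence the $H$-torsor $\Spec k\to\cT_1$ lifts to compatible $H$-torsors over the $\cT_n$. These are thickenings of $\Spec k$, so they are spectra of Artinian local rings $A_n$. Each $A_n$ is graded by the characters of $H$ and has maximal ideal $\mathcal IA_n$. Moreover, $A_n=A_{n+1}/\mathcal I^nA_{n+1}$. Thus $A=\varprojlim A_n$ is a complete Noetherian local ring with $A/\fm^n=A_n$.

By smoothness of $U_0\to\Y$, the maps $\Spec A_n\to\Y$ lift compatibly to $U_0$. They therefore define a morphism $\Spec A\to\Y$. Each $\Spec A_n\to\cZ_n$ is flat, so this morphism is flat by the local criterion.

Choose the $x_i$ as compatible sequences of homogeneous elements, and take $w$ as in \eqref{eq:koszul}. Then $K/F^wK$ is a complex of graded $A_w$-modules. It defines $L$ on $\cT=\cT_w$, which is concentrated. Here $\pi_*\cO$ is a direct sum of line bundles, which gives (a). Finally, (b) follows from Lemma \ref{lem:finite} and the properness of $\cT_1\to\cG$.
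\end{proof}

\subsection{Detection}
Fix a perfect cover of $\Y$, with cone $\gamma\colon\cO_\Y\to C$. A \textbf{test complex} is a connective perfect complex $Q$ on some $\V_a$, supported on $\cZ$, such that $\gamma^{\otimes n}\otimes Q=0$ for some $n\geq 1$.

\begin{proposition}\label{prop:detect}
Suppose that $y$ is admissible, and let $N\in D_{\qc,|\cZ|}(\Y)$. If $\RHom_{\V_a}(Q,\ell N)\in D^{>0}(\ZZ)$ for every $a$ and every test complex $Q$ on $\V_a$, then $\ell N\in D^{>0}_{\qc}(\Y)$.
\end{proposition}
\begin{proof}
Take $\cT$, $g$, $L$ and $\pi$ as in Theorem \ref{thm:model}. For a vector bundle $W$ on $\cT$, put $F_W=g_*(W\otimes L)$. It is finite at $y$ by (b). By (c) and the projection formula, its Tor-amplitude lies in an interval independent of $W$. So Lemma \ref{lem:finite} gives $F_W\cong\ell(Q_W^\vee)$, where $Q_W$ is perfect on some $\V_a$ and supported on $\cZ$.

Some $F_W$ is nonzero. Otherwise $\RG(\cT,W\otimes L)=0$ for all $W$. Then (a) gives $\RG(\Spec B,\pi^*L)=0$, although $L\neq 0$. By Nakayama's lemma, some $e^*F_W=(e^*Q_W)^\vee$ is nonzero. These complexes are uniformly bounded below. After shifting $L$, we may therefore assume that every $e^*Q_W$ is connective, and that $H^0(e^*Q_{W_0})\ne0$ for some $W_0$.

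Each $Q_W$ becomes a test complex after shrinking $\V_a$. Indeed, it is connective near $y$. Next put $E_n=\tau^{\le-n}(C^{\otimes n})\otimes Q_W$. By \ref{F:colim} and the projection formula,
\[
\colim_a\Hom_{\V_a}(Q_W,E_n)=H^0(\cT,W\otimes L\otimes g^*E_n).
\]
This group vanishes for large $n$, because $\cT$ is concentrated. By \eqref{eq:gamma}, $\gamma^{\otimes n}\otimes Q_W$ then vanishes on some $\V_a$.

The hypothesis now shows that, for every $W$,
\[
\RG(\cT,W\otimes L\otimes g^*N)=\RG(\Y,F_W\otimes N)=\RHom_{\V_a}(Q_W,\ell N)
\]
lies in $D^{>0}(\ZZ)$. Since $\RG(\cT,-)$ preserves colimits, the first term still lies there when $W$ is replaced by $\pi_*\cO$. This says that $\pi^*(L\otimes g^*N)\in D^{>0}(B)$. So $L\otimes g^*N\in D^{>0}_{\qc}(\cT)$. Tensor with $W_0$ and push forward. With $Q=Q_{W_0}$, we obtain $Q^\vee\otimes\ell N\in D^{>0}_{\qc}(\V_a)$.

Shrink $\V_a$ so that $H^0(Q|_\cZ)$ is a vector bundle of positive rank. Let $\Spec R\to\V_a$ be smooth, and let $I=(b_1,\dots,b_d)$ be the ideal of $\cZ$ in $R$. The faithful projective $R/I$-module $H^0(Q\otimes R/I)$ splits off $Q\otimes R/I$. So each $R/I$-module $E$ is a summand of a finite sum of copies of $Q\otimes_RE$. Since
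\[
\RHom_R(Q\otimes E,\ell N)=\RHom_R(E,Q^\vee\otimes\ell N)\in D^{>0}(R),
\]
we get $\RHom_R(E,\ell N)\in D^{>0}(R)$. The Koszul complex $K_n$ on $b_1^n,\dots,b_d^n$ is a finite extension of complexes $E[i]$ with $i\ge0$ and $E$ an $R/I$-module. As $\ell N$ is supported on $\cZ$, we conclude that
\[
\ell N|_{\Spec R}=\colim_n\RHom_R(K_n,\ell N)\in D^{>0}(R).
\]
Finally, $\ell N=j_{a*}j_a^*\ell N$ and $j_{a*}$ is left t-exact.
\end{proof}

\section{D\'evissage}\label{sec:devissage}

In the next two propositions, $\alpha\colon\X\to\Y$ is an affine morphism with $\Y$ of finite presentation over $\ZZ$. We are also given a perfect cover $f$ of $\Y$, with cone $\gamma$, such that $\alpha^*f$ is a uniform effacement.

\subsection{Extension}
Thomason's localization theorem is not available here, because compact generation is not yet known. The following result takes its place.

\begin{proposition}\label{prop:extend}
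Let $Z'\subseteq Z\subseteq|\Y|$ be closed, with preimages $T'\subseteq T$ in $|\X|$. Assume that $T'$ is good. Put $\V=\Y\setminus Z'$, and let $j\colon\U\to\X$ be its preimage. Let $Q$ be perfect on $\V$ and supported on $Z$, with $\gamma^{\otimes n}\otimes Q=0$ for some $n\geq 1$.
\begin{enumerate}
\item The complex $\alpha^*(Q\oplus Q[1])$ extends to a compact complex on $\X$ supported on $T$. In particular, $\alpha^*Q$ is compact on $\U$.
\item If $Q$ is connective and $M\in D_{\qc}(\X)$ satisfies $\Hom(\cP_T,M)=0$, then $\RHom_\U(\alpha^*Q,j^*M)\in D^{>0}(\ZZ)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Extend $Q$ to $F\in D^b_{\coh}(\Y)$. Let $F^*=\tau^{\le b}\mathbb R\mathcal Hom(F,\cO_\Y)$, with $b$ so large that $F^*|_\V=Q^\vee$. There is a pairing $F^*\otimes F\to\cO_\Y$. By hypothesis $f_n\otimes Q$ has a section, and hence so does $f_n\otimes f_n\otimes Q$. By \ref{F:verdier}, such a section extends to a map
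\[
\sigma\colon F'\to P_n\otimes P_n\otimes F,
\]
where $F'\in D^b_{\coh}(\Y)$ is another extension of $Q$. Pull all of this back to $\X$ and keep the notation. Then $F'$ is pseudocoherent and supported on $T$, and $F^*$ is bounded above. By Lemma \ref{lem:efface}(2), $f_n$ is a uniform effacement.

By Lemma \ref{lem:ind}, $\Gamma_{T'}F'$ is a filtered colimit of compact complexes $N_\beta$ supported on $T'$. Let $G_\beta$ be the cone of $N_\beta\to F'$, so that $\colim G_\beta=j_*Q$. The coevaluation of $Q$ is a map
\[
u\colon\cO_\X\to j_*(Q\otimes Q^\vee)=\colim_\beta G_\beta\otimes F^*.
\]
By Lemma \ref{lem:efface}(4), $u\circ f_n$ lifts to $v\colon P_n\to G\otimes F^*$ for some $G=G_\beta$. Let $q\colon F'\to G$ be the canonical map, and let $\theta$ be the composite
\[
F'\xrightarrow{\sigma}P_n\otimes P_n\otimes F\xrightarrow{f_n\otimes1\otimes1}P_n\otimes F\xrightarrow{v\otimes1}G\otimes F^*\otimes F\to G.
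\]
Both $q$ and $\theta$ restrict to the identity of $Q$ on $\U$.

Let $E$ be a quasi-coherent sheaf, and let $h\colon G\to E[i]$ be a map. By Lemma \ref{lem:efface}(1), the map $(h\otimes1)\circ v\colon P_n\to E[i]\otimes F^*$ is killed by $f_n\otimes P_n$ once $i$ exceeds a bound independent of $E$ and $h$. For such $i$ we have $h\circ\theta=0$. On the other hand, the fiber of $q$ is compact. So, by \ref{F:compact},
\[
(q-\theta)^*=q^*\colon\Ext^i(G,E)\to\Ext^i(F',E)
\]
is bijective for all large $i$, uniformly in $E$. The cone $R$ of $q-\theta$ is pseudocoherent, and hence compact by Lemma \ref{lem:pd}. It is supported on $T$. Since $j^*(q-\theta)=0$, we have $j^*R\cong Q\oplus Q[1]$. The last assertion of (1) holds because $j^*$ preserves compact objects, by \ref{F:conc}.

(2) The hypotheses pass to $Q[i]$ for $i\ge0$. So it suffices to show that every $\phi\colon Q\to j^*M$ is zero. The map $(\phi,0)$ gives $R\to j_*j^*M$. By Lemma \ref{lem:ind}, its composite to $\Gamma_{T'}M[1]$ factors through a compact complex $N$ supported on $T'$. Replace $R$ by the fiber of $R\to N$. Then $(\phi,0)$ extends to a map $R\to M$.

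It remains to make $R$ connective. Write $\X$ as a limit of stacks $\X_\lambda$ that are affine and of finite type over $\Y$. By Lemma \ref{lem:limit}, $R$ is the pullback of a perfect complex $R_\lambda$ that is connective over $\V$. Let $N_0$ be the pullback of $\tau^{>0}R_\lambda$ to $\X$. It is pseudocoherent and supported on $T'$, and the fiber of $R\to N_0$ is connective.

By Proposition \ref{prop:approx}, for any $m$ there is an $m$-isomorphism $N_1\to N_0$ with $N_1$ compact and supported on $T'$. For $m\ll0$, the map $R\to N_0$ lifts to $N_1$ by \ref{F:compact}, and the fiber $R'$ of the lift is connective. Thus $R'\in\cP_T$, so $R'\to R\to M$ is zero. Since $j^*R'\cong j^*R$, it follows that $\phi=0$.
\end{proof}

\subsection{Induction}

\begin{proposition}\label{prop:step}
Let $Z\subseteq|\Y|$ be closed, and suppose that $\alpha^{-1}(Z')$ is good for every closed $Z'\subsetneq Z$. Suppose also that some generic point $y$ of $Z$ is admissible or lies outside the image of $\alpha$. Then $T=\alpha^{-1}(Z)$ is good.
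\end{proposition}
\begin{proof}
Choose an open $\V\subseteq\Y$ that contains $y$ and $\Y\setminus Z$, such that the reduced stack $Z\cap\V$ is a gerbe over an integral affine scheme. We apply \S\ref{sec:local} to $\V$. Put $\U_a=\alpha^{-1}(\V_a)$ and $T_a=|\X|\setminus|\U_a|$. Each $T_a$ is good by hypothesis.

Suppose that $y$ is not in the image of $\alpha$. The preimages in $\X$ of the $Z\cap\V_a$ form a system with affine transition maps and empty limit. So one of them is empty, and $T=T_a$ is good.

Now suppose that $y$ is admissible. Let $M\in D_{\qc,T}(\X)$ satisfy $\Hom(\cP_T,M)=0$, and put $N=(\alpha_*M)|_\V$. Let $Q$ be a test complex on $\V_a$. By Proposition \ref{prop:extend}(1), $\alpha^*Q$ is compact on $\U_a$. Therefore
\[
\RHom_{\V_a}(Q,\ell N)=\colim_{\V_b\subseteq\V_a}\RHom_{\U_b}(\alpha^*Q,M).
\]
This lies in $D^{>0}(\ZZ)$ by Proposition \ref{prop:extend}(2). So $\ell N\in D^{>0}_{\qc}(\V)$ by Proposition \ref{prop:detect}.

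Let $\iota\colon\V\to\Y$ be the inclusion. There is a distinguished triangle
\[
\colim_a\alpha_*\Gamma_{T_a}M\to\alpha_*M\to\iota_*\ell N.
\]
Each $\Gamma_{T_a}M$ is right orthogonal to $\cP_{T_a}$, and so lies in $D^{>0}_{\qc}$. Both outer terms thus lie in $D^{>0}_{\qc}(\Y)$. Since $\alpha_*$ is t-exact and conservative, $M\in D^{>0}_{\qc}(\X)$.
\end{proof}

\begin{theorem}\label{thm:good}
If $\X$ has a uniform effacement, then every closed $T\subseteq|\X|$ with quasi-compact complement is good.
\end{theorem}
\begin{proof}
By \cite{Ryd23}, $\X=\varprojlim\X_\lambda$, where the transition maps are affine and each $\X_\lambda$ is of finite presentation over $\ZZ$. Let $\alpha\colon\X\to\Y=\X_\lambda$ be the projection. For large $\lambda$, we have $T=\alpha^{-1}(Z)$ with $Z$ closed. By Lemma \ref{lem:limit}, we may also assume that the uniform effacement comes from a perfect cover of $\Y$.

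First suppose that $T$ lies in the zero locus of an integer $n\ge1$. By Lemmas \ref{lem:Ga} and \ref{lem:admissible}, we may choose $\lambda$ so that all points of $\alpha(T)$ are admissible. Every point of $Z$ is then admissible or outside the image of $\alpha$. The empty set is good. So Proposition \ref{prop:step} and Noetherian induction show that $T$ is good.

In general, fix $\Y$ and use Noetherian induction on $Z$ again. If $Z$ has a generic point of characteristic $0$, then Proposition \ref{prop:step} applies. Otherwise $Z$ lies in the zero locus of some $n\ge1$, and that case is already settled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (1), (2) and (4) provides a map $P\to\cO_\X$ with $P$ compact that is surjective on $H^0$. For (2) and (4), write $\cO_\X$ as a filtered colimit of compact complexes and use quasi-compactness. Such a map splits locally, so $P$ has full support and (3) holds.

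Conversely, assume (3). By Lemma \ref{lem:exists} and Theorem \ref{thm:good}, every $T$ is good. Then (2) and (4) follow from Lemma \ref{lem:ind}, and (1) follows from Proposition \ref{prop:approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
We have just seen that every $T$ is good. Apply Propositions \ref{prop:approx} and \ref{prop:sharp}.
\end{proof}

\section{Approximation by perfect complexes}\label{sec:perfect}

In this section we produce a uniform effacement from approximation by perfect complexes. We need two lemmas.

\begin{lemma}\label{lem:factor}
Let $\Y$ be Noetherian and $M\in D^{[a,b]}_{\qc}(\Y)$. Then every map $\cO_\Y\to M$ factors through an object of $D^{[a,b]}_{\coh}(\Y)$.
\end{lemma}
\begin{proof}
We use induction on $b-a$, the case $b<a$ being trivial. The map $\cO_\Y\to\tau^{>a}M$ factors through some $M_1\in D^{[a+1,b]}_{\coh}(\Y)$. After replacing $M$ by its pullback to $M_1$, we may assume that $M$ is the fiber of a map $M_1\to H^a(M)[1-a]$. The sheaf $H^a(M)$ is the union of its coherent subsheaves. By \ref{F:colim}, the map factors through the shift of one of them. So $M$ is a filtered colimit of objects of $D^{[a,b]}_{\coh}(\Y)$, and \ref{F:colim} applies again.
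\end{proof}

\begin{lemma}\label{lem:milnor}
Let $f\colon P\to\cO_\X$ be a perfect cover. Suppose there is an $N$ such that $c\circ f=0$ for every $c\colon\cO_\X\to M$ with $M\in D^{\le-N}_{\qc}(\X)$ bounded. Then $f\otimes f$ is a uniform effacement.
\end{lemma}
\begin{proof}
Choose $N'\ge N$ such that $P^\vee\otimes D^{\le-N'}_{\qc}[-1]\subseteq D^{\le-N}_{\qc}$. Let $c\colon\cO_\X\to M$ with $M\in D^{\le-N'}_{\qc}$. By \ref{F:complete}, $M$ is the limit of the $M_i=\tau^{\ge-i}M$. The class $c\circ f$ vanishes in each $\Hom(P,M_i)$. By the Milnor sequence, it lies in $\varprojlim^1\Hom(P,M_i[-1])$. Composition with $f\otimes P$ kills each group
\[
\Hom(P,M_i[-1])=\Hom(\cO_\X,P^\vee\otimes M_i[-1]).
\]
Since the Milnor sequence is natural, $c\circ(f\otimes f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Compact generation implies approximation by Theorem \ref{thm:main}. For the converse, write $\X=\X_0\otimes_{k_0}k$. Here either $k_0=k=\ZZ$, or $k$ is the ground field and $k_0$ is a countable subfield.

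Consider pairs $(k',f)$, where $k'$ is a finitely generated subextension of $k/k_0$ and $f$ is a perfect cover of $\X_0\otimes_{k_0}k'$. In the first case, take $k'=\ZZ$. Up to $k_0$-isomorphism, there are only countably many $k'$. On each $\X_0\otimes_{k_0}k'$ there are countably many isomorphism classes of coherent sheaves, and the $\Ext$ groups between them are countable. The same then holds for bounded coherent complexes. So we may choose a sequence $(k_i,f_i)_{i\ge1}$ that contains every pair up to isomorphism over $k_0$.

Suppose that for every $i$ there is a map $c_i\colon\cO_{\X_0}\to M_i$, with $M_i\in D^{\le-i}_{\coh}(\X_0)$ bounded, such that $(c_i)_{k_i}\circ f_i\neq0$. By \ref{F:complete}, $\bigoplus_iM_i$ is the limit of its finite partial sums. So the $c_i$ define a map $\cO_{\X_0}\to\bigoplus_iM_i$. Its fiber $E$ is pseudocoherent, and $H^0(E)\to\cO_{\X_0}$ is surjective.

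By hypothesis there is a $0$-isomorphism $P\to E_k$ with $P$ perfect. The composite $f\colon P\to\cO_\X$ is a perfect cover, and $(c_i)_k\circ f=0$ for all $i$. By Lemma \ref{lem:limit}, $f$ descends to a pair $(k',f')$. Since $k'\to k$ splits as a map of modules, $(c_i)_{k'}\circ f'=0$ for all $i$. But $(k',f')$ is isomorphic to some $(k_i,f_i)$, which is a contradiction.

Hence there is an $i$ for which no such $c_i$ exists. Let $f$ be the pullback of $f_i$ to $\X$. Let $c\colon\cO_\X\to M$ be a map with $M\in D^{\le-i}_{\qc}(\X)$ bounded. Apply Lemma \ref{lem:factor} to the pushforward of $M$ to $\X_0$. It shows that $c$ factors through the pullback of a map $\cO_{\X_0}\to M_0$ with $M_0\in D^{\le-i}_{\coh}(\X_0)$ bounded. So $c\circ f=0$. By Lemma \ref{lem:milnor}, $\X$ has a uniform effacement. Compact generation follows from Theorem \ref{thm:good} and Lemma \ref{lem:ind}.
\end{proof}

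\begin{example}\label{ex:failure}
Over a field of characteristic $p>0$, the category $D_{\qc}(B\Ga)$ is not compactly generated \cite[Proposition 3.1]{HNR19}. By Theorem \ref{thm:perfect}, some pseudocoherent complex on $B\Ga$ cannot be approximated by perfect complexes.

The same happens with finite stabilizers. Let $S=\Spec\mathbf F_p[t]$. Let $G$ be the quotient of the constant group scheme $(\ZZ/p)_S$ by the open subgroup formed by the identity section and the part over $t\ne0$. Then $\X=BG$ is a smooth Deligne--Mumford stack of finite presentation over $\mathbf F_p$. Its fiber over $t=0$ is $B(\ZZ/p)$, and $\X\to S$ is an isomorphism elsewhere.

Let $K$ be compact on $\X$, and put $R=\mathbf F_p[t]_{(t)}$. The pullback $K'$ of $K$ to $B(\ZZ/p)_R$ is a bounded coherent complex over the local ring $R[\ZZ/p]$. The restriction of $K$ to the closed fiber is compact, so $K'\otimes_R\mathbf F_p$ is perfect over $\mathbf F_p[\ZZ/p]$. Hence $K'$ is perfect over $R[\ZZ/p]$. But $K'\otimes_R\mathbf F_p(t)$ is pulled back from $\Spec\mathbf F_p(t)$, so it is a sum of shifts of the trivial module. That module is not perfect over $\mathbf F_p(t)[\ZZ/p]$. So $K$ vanishes at the generic point. By Theorems \ref{thm:main} and \ref{thm:perfect}, approximation by perfect complexes fails on $\X$.
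\end{example}

\appendix
\section{Two limit arguments for algebraic stacks}

Throughout this appendix, $\X=\varprojlim\X_\lambda$ is a cofiltered limit of algebraic stacks with affine transition maps. The first lemma is standard.

\begin{lemma}\label{lem:limit}
Perfect complexes on $\X$, morphisms between them, and perfect covers of $\X$ descend to some $\X_\lambda$. If a perfect complex on $\X_\lambda$ becomes connective on $\X$, then it does so on some $\X_\mu$.
\end{lemma}
\begin{proof}
Perfect complexes with Tor-amplitude in a fixed interval form a truncated sheaf of spaces that commutes with filtered colimits of rings \cite[\S3]{TV07}. Pull back a smooth hypercover of some $\X_\lambda$ by affine schemes. Since the sheaf is truncated, its values on $\X$ and on the $\X_\mu$ are finite limits of its values on the terms of these hypercovers. Finite limits commute with filtered colimits, so objects descend. Morphisms descend by \ref{F:colim}.

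On an affine chart, a preimage of $1$ under $H^0(f)$ is defined at a finite stage. So perfect covers descend. Finally, the locus where a perfect complex is not connective is closed, and its formation commutes with pullback. If it is empty in the limit, then it is empty at some stage.
\end{proof}

\begin{lemma}\label{lem:admissible}
Suppose that the $\X_\lambda$ are of finite presentation over $\ZZ$ and that all points of $\X$ are admissible. Let $n\ge1$. For all large $\lambda$, every point of $\X\otimes\ZZ/n$ maps to an admissible point of $\X_\lambda$.
\end{lemma}
\begin{proof}
Let $y$ be an admissible point of $\X_\lambda\otimes\ZZ/n$. Over a finitely generated field, its stabilizer contains a torus with proper quotient. This spreads out over an integral scheme of finite type over $\ZZ$ that dominates $\overline{\{y\}}$. By Chevalley's constructibility theorem, a nonempty open subset of $\overline{\{y\}}$ consists of admissible points. So the admissible locus of $\X_\lambda\otimes\ZZ/n$ is a union of constructible sets.

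Let $U$ be a smooth affine cover of $\X\otimes\ZZ/n$, and let $U_\lambda\subseteq U$ be the preimage of this locus. It is open in the constructible topology. The stabilizer at a geometric point of $\X$ is the intersection of the stabilizers at its images in the $\X_\lambda$. These form a decreasing system of closed subgroups of a group scheme of finite type, so the system is eventually constant. Hence the $U_\lambda$ increase with $\lambda$ and cover $U$. The constructible topology is quasi-compact, so $U_\lambda=U$ for large $\lambda$.
\end{proof}

\end{document}
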